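\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calK}{\mathcal K}
\newcommand{\calE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\title[Ground states via relative entropy]{Ground states on Cartan-Hadamard manifolds via relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Fetecau and Park on ground states of
aggregation-diffusion energies on Cartan-Hadamard manifolds, with the same
hypotheses and constants. The entropy and the interaction energy add up to a
single relative entropy on the product of the manifold with itself. Coercivity
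and lower semi-continuity then both follow from the variational formula for
relative entropy, by one argument that covers superlinear and linear attraction.
No logarithmic Hardy-Littlewood-Sobolev inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $n$-dimensional Cartan-Hadamard manifold with distance $d$ and
volume measure $\mathrm dx$. This note concerns the free energy
\begin{equation}\label{eqn:energy}
E[\rho]=\int_M\rho(x)\log\rho(x)\dd x
+\frac12\iint_{M\times M}h(d(x,y))\rho(x)\rho(y)\dd x\dd y
\end{equation}
of a probability density $\rho$, where $h$ is non-decreasing. Its formal
Wasserstein gradient flow is the aggregation-diffusion equation
\[
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla W*\rho),
\qquad W*\rho(x)=\int_M h(d(x,y))\rho(y)\dd y.
\]
A global minimizer of $E$, or ground state, may fail to exist because mass
collapses to a point or because it escapes to infinity.

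For $M=\R^n$, sharp conditions that exclude both possibilities are due to
Carrillo, Delgadino and Patacchini \cite{CDP}. Fetecau and Park \cite{FP} treated
Cartan-Hadamard manifolds with curvature bounded below. They allow a subcritical
logarithmic singularity of $h$ at the origin, and obtain a ground state with
prescribed centre of mass if $h$ grows superlinearly, or if $M$ is homogeneous
and $h$ grows linearly with a large enough slope. Later work deals with unbounded
curvature \cite{FPunb} and with fast diffusion \cite{CFP}.

The existence proofs in \cite{FP,FPunb} rest on the logarithmic
Hardy-Littlewood-Sobolev (HLS) inequality \cite{CL}, transferred from $\R^n$ to
$M$. In \cite{FP} this is followed by a uniform integrability estimate for the
densities, a convergence result for a Jacobian term, and two proofs of lower
semi-continuity, one for each growth regime. Each of the two splits the
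interaction into short, intermediate and long distances.

We replace all of these steps by the identity
\begin{equation}\label{eqn:identity}
E[\rho]=H(\rho\otimes\rho\,|\,\nu_\rho),\qquad
\mathrm d\nu_\rho(x,y)=e^{-h(d(x,y))/2}\dd x\dd\rho(y),
\end{equation}
where $H$ is the relative entropy. The hypotheses of \cite{FP} make the kernel
$e^{-h/2}$ integrable in $x$, uniformly in $y$ and with room to spare. By the
variational formula for $H$, the energy is then a supremum of weakly continuous
functionals, and a single test function shows that it is coercive.

The ingredients have precedents in large deviation theory. The variational
formula is that of Donsker and Varadhan, and relative entropies with respect to
a marginal times a kernel occur in their theory of Markov chains; see \cite{DE}.
Fischer \cite{Fischer} writes mean-field rate functions as
$H(\mu\,|\,\Psi(\mu))$ and deduces lower semi-continuity from the continuity of
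$\Psi$, which is the mechanism used here. On compact spaces, Berman \cite{Berman},
following \cite{CLMP,Kiessling}, handles singular attraction through exponential
integrability in one variable, uniformly in the other. Our contribution is to
observe that \eqref{eqn:identity} controls collapse and escape together, in the
whole range of \cite{FP}. For the centre of mass constraint and for nonexistence
we keep the ideas of \cite{FP}, in shortened form. No result of that paper is
assumed.

Section \ref{sec:results} states the theorems and Section \ref{sec:geometry}
recalls two comparison results. Nonexistence is treated in Section
\ref{sec:nonexist}. Section \ref{sec:entropy} proves \eqref{eqn:identity} and its
consequences, from which the existence theorems follow in Sections
\ref{sec:general} and \ref{sec:homog}. The Appendix recalls the proof of the
variational formula.

\section{Assumptions and main results}\label{sec:results}

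\subsection{Assumptions and notation}
The setting is that of \cite{FP}.
\smallskip

\noindent(\textbf{M}) $M$ is a complete, simply connected Riemannian manifold of
dimension $n$, with sectional curvatures $\calK\le0$.
\smallskip

\noindent(\textbf{W}) The function $h:[0,\infty)\to[-\infty,\infty)$ is
non-decreasing and lower semi-continuous.
\smallskip

We write $\calP(M)$ for the Borel probability measures on $M$, $\calP_1(M)$ for
those with finite first moment, and $\calP_{ac}(M)$ for the absolutely continuous
ones, which we identify with their densities. Weak convergence
$\rho_k\rightharpoonup\rho$ is tested against the space $C_b$ of bounded
continuous functions.
\smallskip

{\em The energy.} For $\rho\in\calP_{ac}(M)$, the value
$E[\rho]\in[-\infty,\infty]$ is given by \eqref{eqn:energy}. If that expression
involves an indeterminate form $\infty-\infty$, we set $E[\rho]=+\infty$, as is
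customary.
\smallskip

{\em The admissible set.} Fix any $o\in M$, put $\theta_x=d(o,x)$, and let
$\log_o=\exp_o^{-1}$. The densities with centre of mass $o$ form the set
\[
\calP_o(M)=\Big\{\rho\in\calP_{ac}(M)\cap\calP_1(M):
\int_M\log_ox\dd\rho(x)=0\Big\}.
\]

\subsection{Main results}
The following are Theorems 2.1--2.3 of \cite{FP}. Each assumes (\textbf{M}) and
(\textbf{W}).

\begin{theorem}[Nonexistence]\label{thm:nonexist}
Let $\calK\le-c_M<0$. Suppose that
\[
\limsup_{\theta\to0+}\,(h(\theta)-A_1\log\theta)<\infty
\quad\text{for some }A_1>2n,
\]
or that
\[
\limsup_{\theta\to\infty}\,(h(\theta)-A_2\sqrt{c_M}\,\theta)<\infty
\quad\text{for some }A_2<n-1.
\]
Then $E$ is unbounded below on $\calP_{ac}(M)$, so there is no ground state.
\end{theorem}

The two existence theorems share the hypothesis that, for some constants $c_m>0$
and $0<A_1<2n$,
\begin{equation}\label{eqn:common}
-c_m\le\calK\le0,\qquad
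\liminf_{\theta\to0+}\,(h(\theta)-A_1\log\theta)>-\infty.
\end{equation}

\begin{theorem}[Existence on general manifolds]\label{thm:general}
Assume \eqref{eqn:common}, and let $\phi:[0,\infty)\to\R$ be a non-decreasing
convex function with
\begin{equation}\label{eqn:superlinear}
\liminf_{\theta\to\infty}\,(h(\theta)-\phi(\theta))>-\infty,\qquad
\lim_{\theta\to\infty}\frac{\phi(\theta)}{\theta}=\infty.
\end{equation}
Then $E$ attains a finite minimum on $\calP_o(M)$, for every $o\in M$.
\end{theorem}

\begin{theorem}[Existence on homogeneous manifolds]\label{thm:homog}
Assume \eqref{eqn:common}, and suppose that the isometries of $M$ act
transitively. If
\begin{equation}\label{eqn:linear}
\liminf_{\theta\to\infty}\,(h(\theta)-A_2\sqrt{c_m}\,\theta)>-\infty
\quad\text{for some }A_2>2(n-1),
\end{equation}
then $E$ attains a finite minimum on $\calP_o(M)$, for every $o\in M$.
\end{theorem}

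Since \eqref{eqn:superlinear} implies \eqref{eqn:linear}, the two proofs will
coincide until their last step.

\section{Comparison results}\label{sec:geometry}

By the Cartan-Hadamard theorem, every $\exp_y:T_yM\to M$ is a diffeomorphism, and
$d(\exp_yu,y)=|u|$. Rauch's theorem \cite[Chapter 10, Proposition 2.5]{doCarmo}
gives
\begin{equation}\label{eqn:Rauch}
|\log_ox-\log_oy|\le d(x,y),\qquad x,y\in M.
\end{equation}

As $M$ is diffeomorphic to $\R^n$, it has a smooth global orthonormal frame, which
we use to identify each $T_yM$ with $\R^n$. Then $\exp_yu$ and the Jacobian
$J(y,u)>0$ of $\exp_y$ at $u$ are continuous in $(y,u)\in M\times\R^n$. Put
\[
j_c(\theta)=\Big(\frac{\sinh(\sqrt c\,\theta)}{\sqrt c\,\theta}\Big)^{n-1},
\qquad\text{so that}\quad 1\le j_c(\theta)\le e^{(n-1)\sqrt c\,\theta}.
\]
The theorems of G\"unther and Bishop
\cite[Theorems III.4.1 and III.4.3]{Chavel} state that
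\begin{equation}\label{eqn:Jacobian}
J(y,u)\ge j_{c_M}(|u|)\ \text{ if }\calK\le-c_M,\qquad
J(y,u)\le j_{c_m}(|u|)\ \text{ if }\calK\ge-c_m.
\end{equation}

\section{Nonexistence of ground states}\label{sec:nonexist}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
As in \cite{FP}, let $\rho_R$ be the uniform density on the ball $B_R$ of radius
$R$ about $o$. Since $h$ is non-decreasing,
\[
E[\rho_R]\le-\log|B_R|+\tfrac12h(2R).
\]
By \eqref{eqn:Jacobian}, there is $c>0$ such that $|B_R|\ge cR^n$ for all $R>0$,
and $|B_R|\ge ce^{(n-1)\sqrt{c_M}R}$ for $R\ge2$ (integrate over $R-1<|u|<R$).
Under the first hypothesis,
\[
E[\rho_R]\le(A_1/2-n)\log R+C\to-\infty\qquad\text{as }R\to0+.
\]
Under the second,
\[
E[\rho_R]\le(A_2-(n-1))\sqrt{c_M}\,R+C\to-\infty\qquad\text{as }R\to\infty.
\qedhere
\]
\end{proof}

\section{The energy as a relative entropy}\label{sec:entropy}

Let $\mu$ be a Borel probability measure and $\nu$ a finite nonzero Borel measure
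on a metric space $X$. Their relative entropy is
\[
H(\mu\,|\,\nu)=\int_X\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu
\quad\text{if }\mu\ll\nu,\qquad H(\mu\,|\,\nu)=+\infty\quad\text{otherwise}.
\]
It is well defined in $(-\infty,\infty]$, because $t\log t\ge-1/e$. We need the
following classical consequence of Jensen's inequality; see
\cite[Lemma 1.4.3]{DE} or Appendix \ref{app:DV}.

\begin{lemma}[Donsker-Varadhan formula]\label{lem:DV}
One has
\begin{equation}\label{eqn:DV}
H(\mu\,|\,\nu)=\sup_{f\in C_b(X)}
\Big(\int_Xf\dd\mu-\log\int_Xe^f\dd\nu\Big).
\end{equation}
Moreover, every Borel function $f:X\to[0,\infty]$ satisfies
\begin{equation}\label{eqn:Gibbs}
\int_Xf\dd\mu\le H(\mu\,|\,\nu)+\log\int_Xe^f\dd\nu.
\end{equation}
\end{lemma}

From now on we assume \eqref{eqn:common} and \eqref{eqn:linear}. Being monotone,
$h$ is then finite on $(0,\infty)$, and for some $C>0$,
\[
h(\theta)\ge A_1\log\theta-C\ \text{ on }(0,1],\qquad
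h(\theta)\ge A_2\sqrt{c_m}\,\theta-C\ \text{ on }[1,\infty).
\]
Since $A_1<2n$ and $A_2>2(n-1)$, we can fix $\eta\in(0,\frac12)$ such that
\[
a:=(\tfrac12+\eta)A_1<n,\qquad b:=(\tfrac12-\eta)A_2-(n-1)>0.
\]
Define
\[
g(u)=\exp\Big(\eta\big|h(|u|)\big|-\tfrac12h(|u|)+(n-1)\sqrt{c_m}\,|u|\Big),
\qquad u\in\R^n\setminus\{0\}.
\]
The function $t\mapsto\eta|t|-t/2$ is decreasing, so $g(u)\le C'|u|^{-a}$ for
$|u|\le1$ and $g(u)\le C'e^{-b\sqrt{c_m}|u|}$ for $|u|\ge1$. Hence
\[
Z:=\int_{\R^n}g(u)\dd u<\infty.
\]

\begin{theorem}[Relative entropy form of the energy]\label{thm:key}
Assume \eqref{eqn:common} and \eqref{eqn:linear}. For every $\rho\in\calP(M)$, the
measure $\nu_\rho$ in \eqref{eqn:identity} is finite and nonzero. The functional
$\calE[\rho]:=H(\rho\otimes\rho\,|\,\nu_\rho)$ has the following properties.
\begin{enumerate}
\item[(i)] $\displaystyle\eta\iint_{M\times M}|h(d(x,y))|\dd\rho(x)\dd\rho(y)
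\le\calE[\rho]+\log Z$.
\item[(ii)] $\calE$ is weakly lower semi-continuous on $\calP(M)$.
\item[(iii)] $\calE=E$ on $\calP_{ac}(M)$, and $\calE=+\infty$ outside
$\calP_{ac}(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a Borel function $f$ on $M\times M$, the substitution $x=\exp_yu$ gives
$\int e^f\dd\nu_\rho=\int_MG_f\dd\rho$, where
\[
G_f(y)=\int_{\R^n}e^{f(\exp_yu,\,y)-h(|u|)/2}J(y,u)\dd u.
\]
By \eqref{eqn:Jacobian}, $0<G_0\le Z$, so $\nu_\rho$ is finite and nonzero.
\smallskip

(i) For $f(x,y)=\eta|h(d(x,y))|$, the integrand of $G_f$ is at most $g(u)$, again
by \eqref{eqn:Jacobian}. Thus $G_f\le Z$, and \eqref{eqn:Gibbs} gives the claim.
\smallskip

(ii) For $f\in C_b(M\times M)$, the integrand of $G_f$ is positive, continuous in
$y$, and at most $e^{\sup f}g(u)$. So $G_f$ is positive, and belongs to $C_b(M)$
by dominated convergence. By \eqref{eqn:DV},
\[
\calE[\rho]=\sup_{f\in C_b(M\times M)}
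\Big(\iint_{M\times M}f(x,y)\dd\rho(x)\dd\rho(y)-\log\int_MG_f\dd\rho\Big).
\]
Since $\rho_k\rightharpoonup\rho$ implies
$\rho_k\otimes\rho_k\rightharpoonup\rho\otimes\rho$
\cite[Theorem 2.8]{Billingsley}, this is a supremum of weakly continuous
functionals of $\rho$.
\smallskip

(iii) If $\rho(N)>0$ for a set $N$ of zero volume, then $N\times M$ is null for
$\nu_\rho$ but not for $\rho\otimes\rho$, so $\calE[\rho]=+\infty$. If
$\rho\in\calP_{ac}(M)$, the diagonal is null for both measures, and
$\rho\otimes\rho$ has density $\rho(x)e^{h(d(x,y))/2}$ with respect to $\nu_\rho$.
Therefore
\begin{equation}\label{eqn:single}
\calE[\rho]=\iint_{M\times M}
\Big(\log\rho(x)+\frac12h(d(x,y))\Big)\rho(x)\rho(y)\dd x\dd y.
\end{equation}
This equals \eqref{eqn:energy} whenever the latter is not indeterminate. If
$\calE[\rho]<\infty$, the second summand in \eqref{eqn:single} is integrable by
(i), and hence so is the first. In the indeterminate case we must therefore have
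$\calE[\rho]=+\infty=E[\rho]$.
\end{proof}

\begin{remark}
In \cite{FP}, $E$ is extended to measures outside $\calP_{ac}(M)$ by taking lower
limits along weakly convergent sequences of densities. By (ii) and (iii), that
extension is $+\infty$ there, so it agrees with $\calE$ on all of $\calP(M)$.
\end{remark}

\section{Existence of ground states: general manifolds}\label{sec:general}

The first two results of this section use only \eqref{eqn:common} and
\eqref{eqn:linear}. We begin by turning Theorem \ref{thm:key}(i) into a moment
bound, with a convexity argument from \cite{FP} (see also
\cite[Proposition 4.1]{CFP}).

\begin{lemma}\label{lem:moment}
Let $\phi:[0,\infty)\to\R$ be non-decreasing and convex, with
$\liminf_{\theta\to\infty}(h(\theta)-\phi(\theta))>-\infty$. Then there is a
constant $C_\phi$ such that
\[
\int_M\phi(\theta_x)\dd\rho(x)\le\frac{E[\rho]+\log Z}{\eta}+C_\phi,
\qquad\text{for all }\rho\in\calP_o(M).
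\]
\end{lemma}

\begin{proof}
The centre of mass condition and \eqref{eqn:Rauch} give
\[
\theta_x=\Big|\int_M(\log_ox-\log_oy)\dd\rho(y)\Big|\le\int_Md(x,y)\dd\rho(y).
\]
By monotonicity and Jensen's inequality,
$\phi(\theta_x)\le\int_M\phi(d(x,y))\dd\rho(y)$. Also $\phi\le|h|+C_\phi$ on
$[0,\infty)$ for some $C_\phi$, since $\phi-h$ is bounded above near infinity and
$\phi$ is bounded on bounded intervals. Integrate in $x$ and apply Theorem
\ref{thm:key}(i) and (iii).
\end{proof}

\begin{proposition}\label{prop:limit}
The number $E_0=\inf_{\calP_o(M)}E$ is finite, and some minimizing sequence
$\{\rho_k\}_{k\ge1}\subset\calP_o(M)$ converges weakly to a measure
$\rho_0\in\calP_{ac}(M)\cap\calP_1(M)$ with $E[\rho_0]\le E_0$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:key} gives $E_0\ge-\log Z$. The image under $\exp_o$ of the
uniform distribution on the unit ball of $T_oM$ lies in $\calP_o(M)$. It has
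bounded density and bounded support, so $E_0<\infty$ by \eqref{eqn:single}.

Take a minimizing sequence with finite energies. Its first moments are bounded,
by Lemma \ref{lem:moment} with $\phi(\theta)=A_2\sqrt{c_m}\,\theta$. Closed balls
in $M$ are compact, so the sequence is tight, and by Prokhorov's theorem a
subsequence converges weakly to some $\rho_0\in\calP(M)$. The first moment is
weakly lower semi-continuous, whence $\rho_0\in\calP_1(M)$. By Theorem
\ref{thm:key}(ii), $\calE[\rho_0]\le E_0<\infty$. By (iii), $\rho_0$ is absolutely
continuous and $E[\rho_0]\le E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\rho_k\rightharpoonup\rho_0$ from Proposition \ref{prop:limit}. It suffices
to show that $\rho_0$ has centre of mass $o$. Adding a constant, we may assume
that the function $\phi$ in \eqref{eqn:superlinear} is positive. By Lemma
\ref{lem:moment}, $L:=\sup_{k\ge1}\int_M\phi(\theta_x)\dd\rho_k(x)<\infty$.

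For $r>0$, the map $T_r(x)=\frac{r}{\max(r,\theta_x)}\log_ox$ is bounded and
continuous. Since $\rho_k\in\calP_o(M)$,
\[
\Big|\int_MT_r\dd\rho_k\Big|=\Big|\int_M(T_r-\log_o)\dd\rho_k\Big|
\le\int_{\theta_x>r}\theta_x\dd\rho_k(x)
\le L\sup_{\theta>r}\frac{\theta}{\phi(\theta)}.
\]
Let $k\to\infty$ and then $r\to\infty$. As $|T_r(x)|\le\theta_x$ and
$\rho_0\in\calP_1(M)$, dominated convergence yields
$\int_M\log_ox\dd\rho_0(x)=0$. Thus $\rho_0\in\calP_o(M)$ and $E[\rho_0]=E_0$.
\end{proof}

\section{Existence of ground states: homogeneous manifolds}\label{sec:homog}

With linear growth, the centre of mass may move in the limit. Following
\cite{FP}, we bring it back by an isometry. This needs the existence of a centre
of mass under a first moment condition, a known fact
\cite[Proposition 4.3]{Sturm} whose proof we include.

\begin{lemma}\label{lem:centre}
For each $\mu\in\calP_1(M)$ there is $o'\in M$ with
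$\int_M\log_{o'}x\dd\mu(x)=0$.
\end{lemma}

\begin{proof}
Let $F(z)=\int_M\frac12\big(d(z,x)^2-\theta_x^2\big)\dd\mu(x)$. The integrand
vanishes at $z=o$, and its gradient in $z$ is $-\log_zx$, of norm at most
$\theta_z+\theta_x$. Hence $F$ is finite and differentiable, with
$\nabla F(z)=-\int_M\log_zx\dd\mu(x)$. From $d(z,x)\ge|\theta_z-\theta_x|$ we get
\[
F(z)\ge\frac12\theta_z^2-\theta_z\int_M\theta_x\dd\mu(x)\to\infty
\qquad\text{as }\theta_z\to\infty.
\]
So $F$ has a minimum point $o'$, at which $\nabla F$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homog}]
Take $\rho_0$ from Proposition \ref{prop:limit}, a centre of mass $o'$ of $\rho_0$
from Lemma \ref{lem:centre}, and an isometry $i$ with $i(o')=o$. Since
$\log_oi(x)=\mathrm di_{o'}(\log_{o'}x)$, the pushforward $i_\#\rho_0$ lies in
$\calP_o(M)$. Isometries preserve volume and distance, so
$E[i_\#\rho_0]=E[\rho_0]\le E_0$. Hence $i_\#\rho_0$ is a minimizer.
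\end{proof}

\begin{remark}
In Sections \ref{sec:entropy}--\ref{sec:homog}, assumption (\textbf{W}) served
only to ensure that $h$ is Borel, bounded above on bounded intervals, and bounded
below on compact subsets of $(0,\infty)$. Theorems \ref{thm:general} and
\ref{thm:homog} therefore hold for every such $h$ that satisfies their growth
conditions, whether or not it is monotone or lower semi-continuous.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:DV}}\label{app:DV}

The argument is standard. For bounded Borel $f$, put
$\Lambda(f)=\int f\dd\mu-\log\int e^f\dd\nu$. If $H(\mu\,|\,\nu)<\infty$ and
$p=\mathrm d\mu/\mathrm d\nu$, Jensen's inequality gives
\[
\int f\dd\mu-H(\mu\,|\,\nu)=\int\log\frac{e^f}{p}\dd\mu
\le\log\int\frac{e^f}{p}\dd\mu\le\log\int e^f\dd\nu.
\]
Thus $\Lambda(f)\le H(\mu\,|\,\nu)$ in all cases, and \eqref{eqn:Gibbs} follows by
monotone convergence.

A bounded Borel function is the $(\mu+\nu)$-a.e.\ limit of a uniformly bounded
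sequence in $C_b(X)$. For \eqref{eqn:DV} it is therefore enough to find bounded
Borel functions $f_t$ with $\Lambda(f_t)\to H(\mu\,|\,\nu)$ as $t\to\infty$. If
$\nu(N)=0<\mu(N)$ for some Borel set $N$, take $f_t=t\mathbf 1_N$. Otherwise
$p=\mathrm d\mu/\mathrm d\nu$ exists, and we take $f_t=\max(-t,\min(\log p,t))$.
Then $e^{f_t}\to p$ and $e^{f_t}\le1+p$, so $\int e^{f_t}\dd\nu\to1$. Finally,
$\int f_t\dd\mu\to H(\mu\,|\,\nu)$ by monotone convergence, applied to the positive
and negative parts of $f_t$. \qed

\end{document}
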